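\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\title{Position Auctions with Private ROI Constraints:\\
Truthfulness and Optimal Liquid Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\LW}{\mathrm{LW}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\maketitle

\begin{abstract}
In a position auction, VCG is truthful for utility maximizers and GSP is
truthful for value maximizers. Lv et al.\ (AAAI 2023) studied truthful
auctions that extend both rules to a population in which each bidder's class
is private. They left the best approximation ratio for liquid welfare between
$5/4$ and $2$. We improve both bounds and show that the ratio is exactly
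$1.259\ldots$. More generally, let each bidder have a private
return-on-investment (ROI) constraint in $[1,\bar r]$. For every $\bar r$, we
determine the best ratio among truthful auctions that are efficient whenever
the bidders share the same constraint. It is $1+(\bar r-1)/\bar r^2$ for
$\bar r\le2$ and is always below $1.26$. One deterministic mechanism attains
it for all $\bar r$ and any number of slots, and randomization does not help.
\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

A search platform sells several advertising slots at once, and the right way
to price them depends on what advertisers want. A \emph{utility maximizer}
weighs additional clicks against their cost, and bids truthfully in the
Vickrey--Clarke--Groves (VCG) auction. A \emph{value maximizer} wants as many
clicks as possible at an acceptable cost per click, and bids truthfully in the
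generalized second-price (GSP) auction~\cite{AMPP,WCN}. These are the two
extremes of a family of bidders indexed by a \emph{return-on-investment} (ROI)
constraint. A platform faces many kinds of bidders together and cannot tell
them apart.

This uncertainty has a cost. A utility maximizer compares the \emph{marginal}
price of a better slot with what she is willing to pay per click, whereas a
value maximizer looks only at its \emph{average} price. The same menu can
therefore attract a weak value maximizer and repel a strong utility maximizer.
Lv et al.~\cite{Lv} measured the resulting loss of liquid welfare for truthful
auctions that reduce to VCG and to GSP on the two pure populations. They gave
a $2$-approximation and a lower bound of $5/4$, leaving the optimal ratio
open.

We close this gap, and we do so for arbitrary private ROI constraints. We call
a mechanism \emph{consistent} if it is efficient whenever all bidders have the
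same constraint. We first obtain a truthful and consistent mechanism as a
limit of the minimum-price mechanisms of Demange and Gale~\cite{DG}. As with
GSP itself, truthfulness involves a convention about exact ties, which an
arbitrarily small random perturbation makes unnecessary.

Our main result is the exact approximation ratio $\rho(\bar r)$ of this
mechanism when the constraints lie in $[1,\bar r]$. We bound its payments from
below by a convex pricing function. The average and marginal prices of this
function limit how weak the occupant of each slot can be. A shortest-path
construction turns these limits into dual prices, and reduces the analysis of
any number of slots to an inequality whose worst case has at most three.

Finally, we prove that no truthful and consistent mechanism, deterministic or
randomized, has a ratio below $\rho(\bar r)$. For $\bar r=\infty$ the lower
bound uses only utility and value maximizers. The optimal ratio in the setting
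of Lv et al.\ is therefore $\rho(\infty)\approx1.2591$.

\section{Auction Model}\label{sec:model}

There are $n$ bidders and $n$ slots with click rates
$\alpha_1\ge\dots\ge\alpha_n\ge0$, where $\alpha_1>0$. A slot with rate zero
stands for receiving nothing, so the number of real slots is arbitrary. An
\emph{outcome} for a bidder is a pair $(x,p)$ consisting of a click rate and a
total payment.

A bidder with value $v$ per click and ROI constraint $r\ge1$ accepts an
outcome only if $vx\ge rp$. Following Zhuang et al.~\cite{Zhuang}, we describe
her by the \emph{unit-payment cap} $c=v/r$. Her private \emph{type} is
$t=(c,r)$, with $c>0$ and $r\in[1,\bar r]$. We allow $\bar r=\infty$, and write
\[
\delta=1/\bar r\in[0,1].
\]
An outcome is \emph{affordable} if $p\le cx$, and \emph{strictly affordable}
if $p<cx$. Unaffordable outcomes are worse than all affordable ones. If
$r<\infty$, the bidder ranks affordable outcomes by $rcx-p$. If $r=\infty$,
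she prefers a higher click rate and, at equal rates, a lower payment. Thus
$r=1$ is a utility maximizer and $r=\infty$ is a value maximizer.

Given reports $\mathbf t=(t_1,\dots,t_n)$, a \emph{mechanism} gives each
bidder at most one slot, gives each slot to at most one bidder, and charges
nonnegative payments. Bidder $i$'s outcome is
$(x_i(\mathbf t),p_i(\mathbf t))$. For a randomized mechanism, these are the
expected click rate and payment. The mechanism is \emph{truthful} if the
following hold for every bidder and every profile.
\begin{description}
\item[(IR)] The bidder's outcome is affordable.
\item[(IC)] She weakly prefers it to every strictly affordable outcome that
she can obtain by changing her report.
\end{description}

The word ``strictly'' is a convention about ties, and any extension of GSP
needs one. If two value maximizers with equal caps compete for one slot, the
loser in GSP can overbid and pay exactly her cap. Zhuang et al.~\cite{Zhuang}
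observe the same failure for Myerson's auction. The exception is small. Under
\textbf{(IR)} and \textbf{(IC)}, two reports of a bidder that yield the same
click rate carry the same payment, since otherwise the type paying more would
deviate. Hence, in a deterministic mechanism and for fixed reports of the
others, at most $n$ values of her cap admit any profitable deviation.
Section~\ref{sec:ratio} shows how to remove even these.

The \emph{liquid welfare} of an allocation is the total that the bidders can
afford to pay for it~\cite{DPL}:
\[
\LW=\sum_{i=1}^n c_ix_i .
\]
Its maximum, $\OPT$, is attained by ranking the bidders by their caps. A
mechanism has \emph{ratio} at most $\rho$ if $\OPT\le\rho\,\LW$ for all $n$,
all click rates and all profiles.

\begin{definition}
A mechanism is \emph{consistent} if $\LW=\OPT$ at every profile with
$r_1=\dots=r_n$.
\end{definition}

Lv et al.~\cite{Lv} call a mechanism \emph{robust} if it coincides with VCG
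when all bidders are utility maximizers and with GSP when all are value
maximizers. Both rules rank by caps, so robustness implies consistency for
these two classes. The converse also holds.

\begin{lemma}\label{lem:robust}
Consider a deterministic, truthful and consistent mechanism. Suppose the
positive click rates are distinct and the caps are distinct. The outcome is
that of VCG if every $r_i=1$, and that of GSP if every $r_i=\infty$.
\end{lemma}

\section{A Truthful Mechanism}\label{sec:mechanism}

We first replace each ROI constraint by a steep penalty, which makes
preferences continuous. We then sell the slots at the lowest market-clearing
prices and let the penalty grow.

\subsection{Minimum Prices}

Consider a market in which each bidder takes at most one object, and taking
nothing gives utility zero. An \emph{equilibrium} consists of nonnegative
prices and an assignment such that every bidder receives a utility-maximizing
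option and every unassigned object has price zero. We use the following
classical result.

\begin{theorem}[Demange and Gale~\cite{DG}]\label{thm:DG}
Suppose each bidder's utility for each object is a continuous, strictly
decreasing function of its price that maps $\mathbb R$ onto $\mathbb R$. Then
some equilibrium has coordinatewise smallest prices. If such an equilibrium is
selected for every profile of reported utility functions, no bidder can gain
by misreporting.
\end{theorem}

For a real number $N\ge1$, the \emph{$N$-market} has the slots with positive
click rates as its objects. A bidder of type $(c,r)$ has utility
\[
u^N(x,p)=\min\{r,N\}\,cx-p-N^2[p-cx]_+ ,
\qquad [a]_+:=\max\{a,0\}.
\]
Theorem~\ref{thm:DG} applies to this market. Among the equilibrium assignments
at the minimum prices, select the first in a fixed order. Every object is
assigned. Otherwise some bidder would have nothing and would prefer the
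unassigned object at price zero. The remaining bidders receive the slots with
rate zero. Write $(x_i^N,p_i^N)$ for the resulting outcomes.

\begin{lemma}\label{lem:limit}
For every profile, the selected assignment is the same for all sufficiently
large $N$, and each $p_i^N$ converges as $N\to\infty$. The limiting outcomes
are affordable.
\end{lemma}

\begin{definition}
The \emph{minimum-price mechanism} $M^*$ gives bidder $i$ the outcome
$(x_i,p_i)=\lim_{N\to\infty}(x_i^N,p_i^N)$.
\end{definition}

The mechanism is deterministic, fills every slot, and does not depend on
$\bar r$.

\subsection{Truthfulness and Envy}

In the $N$-market, no bidder gains by misreporting and no bidder envies
another. Both properties pass to the limit for strictly affordable outcomes.

\begin{theorem}\label{thm:truthful}
The mechanism $M^*$ is truthful and consistent. Moreover, whenever $x_i<x_j$,
\begin{description}
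\item[(E1)] $p_j-p_i\ge c_i(x_j-x_i)$;
\item[(E2)] $c_j\ge\delta c_i$.
\end{description}
\end{theorem}

By \textbf{(E1)}, a strong bidder in a low slot makes every higher slot
expensive. By \textbf{(E2)}, the bidders above her have caps within a factor
$\bar r$ of hers. The welfare analysis uses only these two conditions,
\textbf{(IR)}, and the fact that all slots are filled.

\section{Liquid Welfare}\label{sec:welfare}

For $s\in[0,1]$, let
\[
\Gamma(s)=(1-s)\left(\frac{1+s}{1+\sqrt{1+s+s^2}}\right)^{2},
\]
and define
\begin{equation}\label{eq:rho}
\gamma=\max_{\delta\le s\le1}\ \max\{s(1-s),\,\Gamma(s)\},
\qquad
\rho=\rho(\bar r)=1+\gamma .
\end{equation}
The two terms will correspond to instances with two and three slots.
Throughout this section, we fix a profile and its outcome under $M^*$.

\subsection{A Convex Pricing Function}

For $y>0$, let
\[
g(y)=\max\{c_i:x_i<y\},
\qquad
\pi(y)=\int_0^y g(u)\,du ,
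\]
where the maximum of the empty set is zero and $\pi(0)=0$. The function $\pi$
prices each additional click at the highest cap found below that click rate.
It is convex because $g$ is nondecreasing. Combining its average and marginal
prices, set
\[
d(y)=\max\left\{\frac{\pi(y)}{y},\ \delta g(y)\right\},
\qquad d(0)=0 .
\]
The function $d$ is also nondecreasing.

\begin{lemma}\label{lem:cutoff}
Every bidder $j$ satisfies $p_j\ge\pi(x_j)$ and $c_j\ge d(x_j)$.
\end{lemma}

\subsection{A Single Displaced Bidder}

To see where \eqref{eq:rho} comes from, suppose that a bidder with cap $1$
occupies a slot with rate $y_0=1$. Let $y_1<\dots<y_m$ be the rates of some
higher slots. By Lemma~\ref{lem:cutoff}, the occupant of $y_k$ has cap at least
\[
s_k=\max\{\delta,\,1-1/y_k\}.
\]
Suppose these bounds hold with equality. Then these bidders have liquid
welfare $1+\sum_k s_ky_k$. Moving the first bidder to the top and every other
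bidder one step down gains $\sum_k(1-s_k)(y_k-y_{k-1})$. The next lemma says
that the gain is at most a $\gamma$ fraction of the welfare.

\begin{lemma}\label{lem:chain}
Let $m\ge0$, $1=y_0<y_1<\dots<y_m$, and $s_k=\max\{\delta,1-1/y_k\}$. Then
\begin{equation}\label{eq:chain}
\sum_{k=1}^m\bigl[(1-s_k)(y_k-y_{k-1})-\gamma s_ky_k\bigr]\le\gamma .
\end{equation}
\end{lemma}

\subsection{The Approximation Ratio}\label{sec:ratio}

In general, many bidders are displaced and their moves overlap. We separate
them by attaching a dual price to each click rate in
$X=\{0,\alpha_1,\dots,\alpha_n\}$. Set $Q(0)=0$ and, for positive $y\in X$,
\begin{equation}\label{eq:Q}
Q(y)=\min_{y'\in X,\ y'<y}
\Bigl\{Q(y')+\min\bigl\{\pi(y)-\pi(y'),\ d(y)(\rho y-y')\bigr\}\Bigr\}.
\end{equation}
Thus $Q(y)$ is the cost of a cheapest descending path from $y$ to $0$. The
path may use \emph{price steps}, which cost $\pi(y)-\pi(y')$, and \emph{cap
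steps}, which cost $d(y)(\rho y-y')$.

\begin{lemma}\label{lem:dual}
For every bidder $i$ and every $z\in X$,
\[
c_iz-Q(z)\le\rho\,c_ix_i-Q(x_i).
\]
\end{lemma}

For $z<x_i$, the inequality follows from a single cap step. For $z>x_i$, the
proof replaces $\pi$ by its right tangent at $x_i$ and applies
Lemma~\ref{lem:chain} to the cap steps of a cheapest path from $z$.

Now let $z$ be the click rate that bidder $i$ receives when bidders are ranked
by caps, and sum over $i$. Both allocations use every slot once, so the dual
prices cancel. This proves our upper bound.

\begin{theorem}\label{thm:upper}
If all ROI constraints lie in $[1,\bar r]$, then $M^*$ satisfies
$\OPT\le\rho(\bar r)\,\LW$.
\end{theorem}

The ratio takes a simple form when the constraints are moderate.

\begin{lemma}\label{lem:values}
The function $\rho$ is nondecreasing, and
\begin{enumerate}
\item $\rho(\bar r)=1+(\bar r-1)/\bar r^2$ for $1\le\bar r\le2$;
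\item $\rho(\bar r)=5/4$ for $2\le\bar r\le3$;
\item $1.2591<\rho(\infty)<1.26$.
\end{enumerate}
\end{lemma}

The tie convention in \textbf{(IC)} can be removed at an arbitrarily small
cost. Fix $\sigma>0$ and draw $\eta_1,\dots,\eta_n$ independently and
uniformly from $[1,1+\sigma]$. Run $M^*$ on the types $(c_i/\eta_i,r_i)$ and
multiply bidder $i$'s payment by $\eta_i$. This rescaling preserves her
preferences. Given the other draws, her rescaled cap avoids the at most $n$
exceptional values with probability one. Hence, at every profile, almost surely
no bidder has any profitable deviation. The ratio is at most
$(1+\sigma)\rho(\bar r)$, and at most $1+\sigma$ on profiles with a common ROI
constraint.

\section{Lower Bounds}\label{sec:lower}

Consistency restricts a mechanism directly only on profiles with a common ROI
constraint. Truthfulness carries the restriction further. If all opponents of
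a bidder have constraint $\bar r$, her menu must sort the types with that
constraint correctly, and this forces high prices for the better slots. A
utility maximizer faces the same menu and stays at the bottom.

\begin{theorem}\label{thm:lower}
For every $\bar r\in[1,\infty]$, every truthful and consistent mechanism,
deterministic or randomized, has ratio at least $\rho(\bar r)$. This holds
with at most three bidders, distinct caps, and ROI constraints restricted to
$\{1,\bar r\}$.
\end{theorem}

Theorems~\ref{thm:truthful}, \ref{thm:upper} and~\ref{thm:lower} show that
$M^*$ is optimal among truthful and consistent mechanisms for all $\bar r$
simultaneously. Taking $\bar r=\infty$ and using Lemma~\ref{lem:robust}, the
optimal ratio of a truthful and robust auction for utility and value
maximizers is
\[
\rho(\infty)=1+\max_{0\le s\le1}\Gamma(s)\approx1.2591 .
\]
The worst instance has click rates proportional to about $(1,0.551,0.470)$.
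Value maximizers with caps of about $0.530$ and $0.147$ take the first two
slots, and a utility maximizer with cap just below $1$ takes the third.

For deterministic mechanisms, most of this loss remains without consistency.
Call a mechanism \emph{non-wasteful} if it always fills every slot.

\begin{theorem}\label{thm:nonwasteful}
Every deterministic, truthful and non-wasteful mechanism has ratio at least
$1+\max_{\delta\le s\le1}s(1-s)$.
\end{theorem}

By Lemma~\ref{lem:values}, $M^*$ is also optimal in this class when
$\bar r\le3$, and is within $0.01$ of optimal for every $\bar r$.

\section{Related Work}

Position auctions were analyzed for quasilinear bidders by Edelman et
al.~\cite{EOS} and Varian~\cite{Varian}. Wilkens et al.~\cite{WCN} explain GSP
as the truthful auction for value maximizers. Liquid welfare was introduced by
Dobzinski and Paes Leme~\cite{DPL} for bidders with budgets. Goel et
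al.~\cite{GMPL} give truthful Pareto-efficient auctions for polymatroids when
limits on average payments are public. Zhuang et al.~\cite{Zhuang}
characterize truthful single-item auctions with private values and ROI
constraints, and study their revenue. We use their representation of a bidder
by her unit-payment cap.

The closest work is that of Lv et al.~\cite{Lv}, who formulated the problem
for the two classes $r\in\{1,\infty\}$ and proved the bounds $5/4$ and $2$. We
replace these by matching bounds, allow all intermediate ROI constraints, and
determine how the optimal ratio depends on their range.

Selling at minimum equilibrium prices is an established idea. Its incentive
properties for continuous preferences are due to Demange and Gale~\cite{DG}.
Aggarwal et al.~\cite{AMPP} use bidder-optimal stable matchings with maximum
prices to obtain a truthful generalization of both VCG and GSP, and D\"utting
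et al.~\cite{DHW} treat more general discontinuous utilities. Our limit
construction is a convenient way to define such a mechanism on every profile.
Our contribution is its exact welfare guarantee and the proof that this
guarantee is optimal.

The constant $1.259$ has appeared before. Caragiannis et al.~\cite{CKKKLPT}
show that the pure price of anarchy of GSP, with quasilinear bidders who do
not overbid, lies between $1.259$ and $1.282$. Our extremal instance for
$\bar r=\infty$ is numerically their three-slot example. The reason is that
\textbf{(E1)} and \textbf{(IR)} imply $c_jx_j\ge c_i(x_j-x_i)$, which is the
equilibrium inequality used in that analysis. Our upper bound relies on the
stronger fact that the price increments in \textbf{(E1)} add up from slot to
slot. It makes no claim about equilibria of GSP.

\section{Conclusion}

We determined the liquid welfare that a truthful and consistent position
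auction must give up when ROI constraints are private. The minimum-price
mechanism attains the optimal ratio $\rho(\bar r)$ for every range of
constraints, and always keeps more than $79\%$ of the optimum. For mixed
populations of utility and value maximizers, the optimal ratio is
$1.259\ldots$. Our lower bounds assume consistency, or else a deterministic
mechanism that fills every slot. We do not determine the best ratio without
these assumptions.

\appendix

\section{Proofs for Section~\ref{sec:model} (Auction Model)}

\subsection*{Proof of Lemma~\ref{lem:robust}}

Suppose every $r_i=1$. An outcome that is not strictly affordable has
$cx-p\le0$, so \textbf{(IR)} and \textbf{(IC)} give the usual quasilinear
incentive constraints. By \textbf{(IR)}, a bidder's payment tends to zero with
her cap. The allocation is efficient, so Myerson's payment
identity~\cite{Myerson} gives the VCG payments.

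Suppose every $r_i=\infty$. Consider a bidder with cap $c$ and outcome $(x,p)$,
where $x>0$. Let $b$ be the next lower cap, or zero if there is none. Any
report $c'\in(b,c)$ yields the same slot at a payment of at most $c'x$, so
\textbf{(IC)} gives $p\le c'x$. Any type $c'\in(0,b)$ receives a lower click
rate, so \textbf{(IC)} for that type gives $p\ge c'x$. Hence $p=bx$, which is
the GSP payment. A bidder with $x=0$ pays nothing by \textbf{(IR)}.
\qed

\section{Proofs for Section~\ref{sec:mechanism} (A Truthful Mechanism)}

\subsection*{Proof of Lemma~\ref{lem:limit}}

Equilibrium utilities and prices are nonnegative. Hence
$N^2[p_i^N-c_ix_i^N]_+\le Nc_ix_i^N$, which gives
\begin{equation}\label{eq:nearIR}
0\le p_i^N\le(1+1/N)\,c_ix_i^N .
\end{equation}

Fix the profile. For each assignment, the set of values of $N$ and price
vectors at which it is an equilibrium is semialgebraic. By the
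Tarski--Seidenberg theorem, each minimum price is a semialgebraic function of
$N$, and the set of $N$ at which a given assignment is selected is
semialgebraic~\cite{BCR}. A semialgebraic subset of $\mathbb R$ is a finite
union of points and intervals, so the selected assignment is eventually
constant. A semialgebraic function of one variable is eventually monotone, so
the bounded payments $p_i^N$ converge. Taking the limit in \eqref{eq:nearIR}
gives affordability.
\qed

\subsection*{Proof of Theorem~\ref{thm:truthful}}

We first show how comparisons pass to the limit. Let a bidder of type $(c,r)$
receive $(x,p^N)$ for all large $N$, with $p^N\to p$. Suppose that
$u^N(x,p^N)\ge u^N(y,q^N)$ for all large $N$, where $q^N\to q<cy$. The penalty
at $(y,q^N)$ is eventually zero, so
\[
\min\{r,N\}\,c\,(x-y)\ge p^N-q^N .
\]
If $r<\infty$, this gives $rcx-p\ge rcy-q$. If $r=\infty$, it gives $x\ge y$,
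and $p\le q$ when $x=y$. In both cases she weakly prefers $(x,p)$ to $(y,q)$.

By Theorem~\ref{thm:DG} and Lemma~\ref{lem:limit}, this applies when $(y,q^N)$
is the outcome of a fixed misreport, which proves \textbf{(IC)}. Condition
\textbf{(IR)} is part of Lemma~\ref{lem:limit}. It also applies when $(y,q^N)$
is another bidder's equilibrium outcome. Thus no bidder envies an outcome that
is strictly affordable to her.

Now let $x_i<x_j$.

\medskip\noindent
\textbf{(E1)}: If $p_j\ge c_ix_j$, subtract $p_i\le c_ix_i$. Otherwise $j$'s
outcome is strictly affordable to $i$. Since $i$ does not envy it, we have
$r_i<\infty$ and
\begin{equation}\label{eq:up}
p_j-p_i\ge r_ic_i(x_j-x_i),
\end{equation}
which also implies \textbf{(E1)}.

\medskip\noindent
\textbf{(E2)}: We may assume $c_i>c_j$. Then $p_j\le c_jx_j<c_ix_j$, so
$r_i<\infty$ and \eqref{eq:up} holds. Moreover, \textbf{(E1)} gives
\[
p_i\le c_jx_j-c_i(x_j-x_i)<c_jx_i ,
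\]
so $i$'s outcome is strictly affordable to $j$. Hence either $r_j=\infty$ or
$p_j-p_i\le r_jc_j(x_j-x_i)$. In both cases,
\begin{equation}\label{eq:order}
r_i<\infty\qquad\text{and}\qquad r_ic_i\le r_jc_j .
\end{equation}
In particular, $c_i\le\bar r c_j$.

\medskip
Finally, if $r_i=r_j$ and $c_i>c_j$, then \eqref{eq:order} is impossible. So
at a profile with a common ROI constraint, a higher cap never receives a lower
click rate. All slots are filled, and therefore $\LW=\OPT$.
\qed

\section{Proofs for Section~\ref{sec:welfare} (Liquid Welfare)}

\subsection*{Proof of Lemma~\ref{lem:cutoff}}

We prove $p_j\ge\pi(x_j)$ by induction in increasing order of click rates. If
no bidder has a lower rate than $j$, then $\pi(x_j)=0$. Otherwise, choose $i$
with $x_i<x_j$ and $c_i=g(x_j)$. Then $g=c_i$ on $(x_i,x_j]$, so
\textbf{(E1)} gives
\[
p_j\ge p_i+c_i(x_j-x_i)\ge\pi(x_i)+c_i(x_j-x_i)=\pi(x_j).
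\]
If $x_j>0$, then \textbf{(IR)} gives $c_j\ge\pi(x_j)/x_j$, and \textbf{(E2)}
gives $c_j\ge\delta g(x_j)$. If $x_j=0$, then $d(x_j)=0$.
\qed

\subsection*{Proof of Lemma~\ref{lem:chain}}

Write $S$ for the left-hand side of \eqref{eq:chain}. If $\delta=1$, then
$S=\gamma=0$. Assume $\delta<1$, so that $\gamma>0$, and let
$\ell=1/(1-\delta)$.

\paragraph{Step 1: Move all points to $[\ell,\infty)$.}
Every point $y_k\le\ell$ with $k\ge1$ has $s_k=\delta$. Deleting all such
points except the largest leaves $\sum_k(1-s_k)(y_k-y_{k-1})$ unchanged, and
so does not decrease $S$. If one such point $y_1$ remains, then $S$ is affine
in $y_1\in[1,\ell]$, and we may move $y_1$ to an endpoint without decreasing
$S$. At $y_1=1$ its term is $-\gamma\delta\le0$, and we delete it.

It therefore suffices to bound $S$ when $\ell\le y_1\le\dots\le y_m$. On this
domain, $s_k=1-1/y_k$ and
\[
S=\sum_{k=1}^m\left[1-\frac{y_{k-1}}{y_k}-\gamma(y_k-1)\right].
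\]

\paragraph{Step 2: One or two points.}
Let $s=s_1\in[\delta,1)$, so that $y_1=1/(1-s)$. If $m=1$, then
$S-\gamma=s-\gamma/(1-s)\le0$ by \eqref{eq:rho}. If $m=2$, the
arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:two}
S-\gamma
=1+s-\frac{y_1}{y_2}-\gamma y_2-\gamma(y_1-1)
\le1+s-2\sqrt{\gamma y_1}-s\gamma y_1 .
\end{equation}
The positive root of $sw^2+2w=1+s$ is
\begin{equation}\label{eq:root}
w=\frac{1+s}{1+\sqrt{1+s+s^2}}=\sqrt{\Gamma(s)\,y_1}.
\end{equation}
Since $\gamma\ge\Gamma(s)$, the right-hand side of \eqref{eq:two} is at most
zero.

\paragraph{Step 3: Three or more points.}
Suppose that $S>\gamma$ somewhere on the domain, and take the smallest such
$m$. By Step 2, $m\ge3$. As $S\to-\infty$ when $y_m\to\infty$, it has a
maximizer. At this maximizer $y_0<y_1<\dots<y_m$, because a repeated point
could be deleted without decreasing $S$.

The first-order conditions for $y_2,\dots,y_m$ are
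\[
\frac{y_{k-1}}{y_k}-\frac{y_k}{y_{k+1}}=\gamma y_k\quad(2\le k<m),
\qquad
\frac{y_{m-1}}{y_m}=\gamma y_m .
\]
Summing them gives $y_1/y_2=\gamma\sum_{k\ge2}y_k$. Deleting $y_1$ lowers $S$
by
\[
(y_1-1)\left(\frac1{y_1}-\frac1{y_2}-\gamma\right),
\]
and this is positive by the minimality of $m$. Thus $1-y_1/y_2>\gamma y_1$,
and so
\begin{equation}\label{eq:sum}
\gamma\sum_{k=1}^m y_k<1 .
\end{equation}
If $\delta\ge1/2$, then $\gamma y_k\ge\delta(1-\delta)\ell\ge1/2$ for every
$k\ge1$. If $\delta<1/2$, then $\gamma\ge1/4$. In that case $\gamma y_1$ and
$\gamma y_2$ are at least $1/4$, and $\gamma y_m=\sqrt{\gamma y_{m-1}}\ge1/2$.
Both cases contradict \eqref{eq:sum}.
\qed

\subsection*{Proof of Lemma~\ref{lem:dual}}

Write $x=x_i$. We must show that
\begin{equation}\label{eq:goal}
Q(z)-Q(x)\ge c\,(z-\rho x)
\end{equation}
for $c=c_i$. By \eqref{eq:Q}, every $y\in X$ with $y\le x$ satisfies
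\begin{equation}\label{eq:down}
Q(x)-Q(y)\le\min\bigl\{\pi(x)-\pi(y),\ d(x)(\rho x-y)\bigr\},
\end{equation}
the case $y=x$ being trivial. Since $d(x)\le c_i$ by Lemma~\ref{lem:cutoff},
this proves \eqref{eq:goal} for $z\le x$.

Let $z>x$, and put $b=\max\{c_j:x_j\le x\}$. Then $g\le b$ on $(0,x]$ and
$g\ge b$ on $(x,\infty)$. Also $d(x)\le c_i\le b$. As \eqref{eq:goal} is
affine in $c$, it suffices to prove it for $c=d(x)$ and for $c=b$.

Follow a cheapest path from $z$ until it first reaches a point at most $x$:
\[
z=y_m>\dots>y_1>x\ge y_0 .
\]
These steps have total cost $Q(z)-Q(y_0)$. If the step from $y_1$ to $y_0$ is
a price step, then \eqref{eq:down} shows that a price step from $y_1$ to $x$
is also optimal. In that case we take $y_0=x$. Every price step of the path
then lies in $[x,z]$, and so costs at least $b$ times its length.

\medskip\noindent
\textbf{Case 1: $c=d(x)$.}
Since $d$ is nondecreasing and $\rho\ge1$, each cap step costs at least $d(x)$
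times its length. The same holds for price steps, because $b\ge d(x)$. Hence
$Q(z)-Q(y_0)\ge d(x)(z-y_0)$. Subtracting the bound
$Q(x)-Q(y_0)\le d(x)(\rho x-y_0)$ gives \eqref{eq:goal}.

\medskip\noindent
\textbf{Case 2: $c=b$.}
Let $a=x-\pi(x)/b\in[0,x]$. For $y>x$, we have
$\pi(y)\ge\pi(x)+b(y-x)=b(y-a)$ and $g(y)\ge b$. Therefore
\[
d(y_k)\ge b\,s_k,
\qquad\text{where }s_k=\max\{\delta,\,1-a/y_k\}\le1
\quad(1\le k\le m).
\]
Set $\tilde y_0=\max\{a,y_0\}$, and $\tilde y_k=y_k$ for $k\ge1$. The
difference $\pi(x)-\pi(y_0)$ is at most $b(x-y_0)$, and also at most
$\pi(x)=b(x-a)$. By \eqref{eq:down},
\begin{equation}\label{eq:base}
Q(x)-Q(y_0)\le b(x-\tilde y_0).
\end{equation}

A price step from $y_k$ costs at least $b(y_k-\tilde y_{k-1})$. A cap step
from $y_k$ costs at least
\[
b\,s_k(\rho y_k-\tilde y_{k-1})=b(y_k-\tilde y_{k-1})-b\,\Delta_k,
\qquad
\Delta_k:=(1-s_k)(y_k-\tilde y_{k-1})-\gamma s_ky_k .
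\]
Let $K$ be the set of indices of the cap steps. Summing the costs and
subtracting \eqref{eq:base} gives
\[
Q(z)-Q(x)\ge b(z-x)-b\sum_{k\in K}\Delta_k .
\]

It remains to show that $\sum_{k\in K}\Delta_k\le\gamma a$. If $a=0$, then
every $s_k=1$ and every $\Delta_k\le0$. Suppose $a>0$. In each $\Delta_k$,
replace $\tilde y_{k-1}$ by the largest $y_{k'}$ with $k'\in K$ and $k'<k$, or
by $a$ if there is none. This does not decrease $\Delta_k$.
Lemma~\ref{lem:chain}, applied to the points $y_k/a$ with $k\in K$, bounds the
resulting sum by $\gamma a$. Since $a\le x$, we conclude that
\[
Q(z)-Q(x)\ge b(z-x-\gamma x)=b(z-\rho x).
\]
\qed

\subsection*{Proof of Lemma~\ref{lem:values}}

Monotonicity is immediate from \eqref{eq:rho}. Write $R=\sqrt{1+s+s^2}$, so
that $\sqrt{\Gamma(s)}=(1+s)\sqrt{1-s}/(1+R)$.

For the first claim, note that $\sqrt s\,(2+s/2)-s$ is increasing on $[1/2,1]$
and exceeds $1$ at $s=1/2$. Since $R\ge1+s/2$, we obtain
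$\sqrt s\,(1+R)\ge1+s$ on this interval. Equivalently, $\Gamma(s)\le s(1-s)$.
Hence $\gamma=\delta(1-\delta)$ when $\delta\ge1/2$.

For the second claim, $(1+s)\sqrt{1-s}$ is maximized at $s=1/3$, where it is
less than $1.1$. For $s\ge1/3$, we have $1+R\ge1+\sqrt{13}/3>2.2$. Thus
$\Gamma(s)<1/4$ on $[1/3,1]$, and $\gamma=1/4$ when $1/3\le\delta\le1/2$.

For the third claim, direct evaluation gives $\Gamma(0.15)>0.2591$. On
$[0,1/3]$, we have $(1+s)\sqrt{1-s}\le1+s/2-5s^2/8$ and $R\ge1+s/2+0.3s^2$.
Therefore
\[
0.5099\,(1+R)-(1+s)\sqrt{1-s}\ \ge\ 0.0198-0.24505\,s+0.77797\,s^2 .
\]
The quadratic has negative discriminant, so $\Gamma(s)<0.5099^2<0.26$ on this
interval. The second claim covers $s\ge1/3$.
\qed

\section{Proofs for Section~\ref{sec:lower} (Lower Bounds)}

\subsection*{Proof of Theorem~\ref{thm:lower}}

The claim is trivial for $\bar r=1$, so assume $\delta<1$. Let $m\in\{1,2\}$,
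and choose $0=s_0<s_1<\dots<s_m<1$ with $s_1\ge\delta$. There are $m+1$ slots,
with click rates $y_k=1/(1-s_k)$ for $0\le k\le m$. (Scaling all rates by a
common factor changes nothing.) For $1\le k\le m$, bidder $k$ has type
$(s_k,\bar r)$. Fix these reports, and call an outcome \emph{available} if the
remaining bidder, bidder $0$, obtains it with some report.

\paragraph{Step 1: Bound the available prices.}
We show by induction on $k$ that every available $(y,p)$ with $y\le y_k$
satisfies
\begin{equation}\label{eq:menu}
p\ge y-1 .
\end{equation}
For $k=0$, this holds because $y_0=1$ and $p\ge0$. Let $y_{k-1}<y\le y_k$ and
$c\in(s_{k-1},s_k)$. By consistency, type $(c,\bar r)$ receives the click rate
$y_{k-1}$. By induction, it pays at least $y_{k-1}-1$. Condition
\textbf{(IC)} for this type implies that either $p\ge cy$, or else
$\bar r<\infty$ and
\[
p\ge y_{k-1}-1+\bar r c\,(y-y_{k-1}).
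\]
Let $c\uparrow s_k$. The first bound tends to $s_ky=y-y/y_k\ge y-1$. The
second tends to at least $y-1$, because $\bar r s_k\ge1$. This proves
\eqref{eq:menu}.

\paragraph{Step 2: Insert a utility maximizer.}
Give bidder $0$ the type $(1-\varepsilon,1)$, where $0<\varepsilon<1-s_m$. By
reporting $(c,\bar r)$ with $c<s_1$, she obtains the click rate $1$ and pays
at most $c$. Letting $c\downarrow0$ shows that her truthful utility is at
least $1-\varepsilon$. By \eqref{eq:menu}, an available outcome with $y>1$
gives her at most
\[
(1-\varepsilon)y-(y-1)=1-\varepsilon y<1-\varepsilon .
\]
Her click rate is therefore at most $1$. The other bidders contribute at most
$\sum_{k\ge1}s_ky_k$ in any assignment. Hence
\[
\LW\le1+\sum_{k=1}^m s_ky_k,
\qquad
\OPT=(1-\varepsilon)y_m+\sum_{k=1}^m s_ky_{k-1}.
\]
Letting $\varepsilon\downarrow0$, the ratio is at least
\begin{equation}\label{eq:lower}
1+\frac{\sum_{k=1}^m(1-y_{k-1}/y_k)}{1+\sum_{k=1}^m(y_k-1)} .
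\end{equation}

\paragraph{Step 3: Choose the click rates.}
Fix $s\in(0,1)$ with $s\ge\delta$, and set $s_1=s$. For $m=1$, the expression
\eqref{eq:lower} equals $1+s(1-s)$. For $m=2$, take $w\in(0,1)$ from
\eqref{eq:root} and set $y_2=y_1/w$. Using $1+s-w=w(1+sw)$, the fraction in
\eqref{eq:lower} becomes
\[
\frac{1+s-w}{y_1(s+1/w)}=\frac{w^2}{y_1}=\Gamma(s).
\]
Both expressions are continuous on $[0,1]$, so taking the supremum over $s$
gives $\rho(\bar r)$.
\qed

\subsection*{Proof of Theorem~\ref{thm:nonwasteful}}

Again assume $\delta<1$, and fix $s\in(0,1)$ with $s\ge\delta$. Take two slots
with click rates $1$ and $y=1/(1-s)$, and two bidders of type $(s,\bar r)$.
One of them receives the lower slot. Fix the other bidder's report. By
\textbf{(IC)}, any report that wins her the upper slot costs at least $sy$, or
else $\bar r<\infty$ and it costs at least $\bar r s(y-1)$. In both cases it
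costs at least $y-1$.

Change her type to $(1-\varepsilon,1)$, where $0<\varepsilon<1-s$. The
mechanism is non-wasteful, so reporting an arbitrarily small cap gives her a
slot at an arbitrarily small payment. Her truthful utility is thus at least
$1-\varepsilon$. The upper slot gives her at most $1-\varepsilon y$, so she
receives the lower one. As $\varepsilon\downarrow0$,
\[
\frac{\OPT}{\LW}\longrightarrow\frac{y+s}{1+sy}=1+s(1-s).
\]
Taking the supremum over $s$ completes the proof.
\qed

\begin{thebibliography}{99}

\bibitem{AMPP}
G.~Aggarwal, S.~Muthukrishnan, D.~P\'al, and M.~P\'al.
General auction mechanism for search advertising.
In \emph{Proceedings of WWW}, 2009.

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F.~Roy.
\emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{CKKKLPT}
I.~Caragiannis, C.~Kaklamanis, P.~Kanellopoulos, M.~Kyropoulou, B.~Lucier,
R.~Paes Leme, and \'E.~Tardos.
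Bounding the inefficiency of outcomes in generalized second price auctions.
\emph{Journal of Economic Theory}, 156, 2015.

\bibitem{DG}
G.~Demange and D.~Gale.
The strategy structure of two-sided matching markets.
\emph{Econometrica}, 53(4), 1985.

\bibitem{DPL}
S.~Dobzinski and R.~Paes Leme.
Efficiency guarantees in auctions with budgets.
In \emph{Proceedings of ICALP}, 2014.

\bibitem{DHW}
P.~D\"utting, M.~Henzinger, and I.~Weber.
An expressive mechanism for auctions on the web.
In \emph{Proceedings of WWW}, 2011.

\bibitem{EOS}
B.~Edelman, M.~Ostrovsky, and M.~Schwarz.
Internet advertising and the generalized second-price auction: Selling
billions of dollars worth of keywords.
\emph{American Economic Review}, 97(1), 2007.

\bibitem{GMPL}
G.~Goel, V.~Mirrokni, and R.~Paes Leme.
Clinching auctions beyond hard budget constraints.
In \emph{Proceedings of EC}, 2014.

\bibitem{Lv}
H.~Lv, Z.~Zhang, Z.~Zheng, J.~Liu, C.~Yu, L.~Liu, L.~Cui, and F.~Wu.
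Utility maximizer or value maximizer: Mechanism design for mixed bidders in
online advertising.
In \emph{Proceedings of AAAI}, 2023.

\bibitem{Myerson}
R.~B.~Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6(1), 1981.

\bibitem{Varian}
H.~R.~Varian.
Position auctions.
\emph{International Journal of Industrial Organization}, 25(6), 2007.

\bibitem{WCN}
C.~A.~Wilkens, R.~Cavallo, and R.~Niazadeh.
GSP: The Cinderella of mechanism design.
In \emph{Proceedings of WWW}, 2017.

\bibitem{Zhuang}
Z.~Zhuang, Q.~Yu, Y.~Wang, K.~Wang, and Z.~Wang.
Auction design with ROI-constrained bidders: Truthfulness and revenue
maximization.
arXiv preprint, September 2026.

\end{thebibliography}

\end{document}
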